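# A short proof of the local converse theorem for $\mathrm{Sp}_{2r}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a generic representation of $\mathrm{Sp}_{2r}$ over a $p$-adic field is determined by its central character and its gamma factors twisted by $\mathrm{GL}_n$, $n\le r$. We take the difference of two Whittaker functions and average it to zero, one Bruhat cell at a time. The proof uses no Howe vectors, no theory of partial Bessel functions, no functoriality and no reduction to supercuspidal representations.

## 1. Introduction

Let $F$ be a $p$-adic field of any residual characteristic, and let $\psi$ be any nontrivial additive character of $F$.

**Theorem.** *Let $\pi,\pi'$ be irreducible $\psi$-generic representations of $\mathrm{Sp}_{2r}(F)$ with the same central character. Suppose that*
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\pi'\times\tau,\psi)$$
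*for every irreducible generic representation $\tau$ of $\mathrm{GL}_n(F)$ with $1\le n\le r$. Then $\pi\cong\pi'$.*

### Previous results

The theorem was conjectured by D. Jiang. Q. Zhang [Z] proved it for supercuspidal $\pi,\pi'$, using Howe vectors and the Cogdell–Shahidi–Tsai theory of partial Bessel functions [CST]. Jo [Jo] extended it to all generic representations and to odd positive characteristic. He reduces to the supercuspidal case using multiplicativity and the poles of gamma factors, and then applies Zhang's method. Partial Bessel functions also underlie later direct proofs for other groups [HL, YZ].

Another route transfers the problem to $\mathrm{GL}_{2r+1}$, by descent [JiS] or by endoscopy [A], and applies the converse theorem of Chai [C] and Jacquet–Liu [JL]. Those inputs are much deeper. Zhang's is the simplest earlier proof that I know.

### What is new

The statement is known, and the contribution is the proof. It covers Zhang's theorem in full and, with no extra work, all generic representations.

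Take Whittaker functions $W,W'$ of $\pi,\pi'$ with $W(1)=W'(1)=1$, and put $D=W-W'$. Flag varieties are compact. So if $D$ vanishes on the boundary of a Bruhat cell, it is automatically compactly supported in the unipotent coordinate of that cell. The functional equation shows that certain unipotent integrals of $D$ vanish (Proposition 3). One averaging then makes $D$ vanish on the cell itself (Proposition 5). After finitely many steps, $W=W'$.

Compared with [Z], there are three savings.

- The compactness observation replaces matrix coefficients, Howe vectors, the results of [CST] and the study of Bruhat intervals. It is also why supercuspidality is not needed.
- The test section is built from a small group normalized by a given compact unipotent group (Lemma 2). This replaces the matrix estimates and metaplectic computations of [Z, §5].
- No explicit Schwartz functions are needed, and the cases $n<r$ and $n=r$ are treated together.

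Beyond basic structure theory, we use two facts, both also used in [Z]. One is the functional equation that *defines* $\gamma$. The other is the classical completeness of Whittaker functions on $\mathrm{GL}_n$, of which the appendix recalls a short proof.

### Ideas taken from elsewhere

Comparing Whittaker functions cell by cell, and testing the functional equation on sections of small support, come from Baruch [Ba] and Zhang [Z]. Averaging over large compact unipotent groups along the Bruhat stratification goes back to Casselman–Shalika [CS]; see also Lapid–Mao [LM]. The separation by $|\det|$ in Lemma 1 and Proposition 3 is standard for $\mathrm{GL}_n$ [JS, JL]. Lemma 4 is a form of the well-known description of the Weyl elements that support Bessel functions.

## 2. Notation and the two inputs

### Groups

Let $\mathfrak o$ be the ring of integers of $F$, and $q$ the order of its residue field. Let $J$ be the antidiagonal matrix of ones, of the size required by the context. Define $\mathrm{Sp}_{2k}=\mathrm{Sp}_{2k}(F)$ by the form $\left(\begin{smallmatrix}&J\\-J&\end{smallmatrix}\right)$. It contains
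$$\mathbf m(a)=\begin{pmatrix}a&\\&a^*\end{pmatrix},\qquad \mathbf n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\qquad w_k=\begin{pmatrix}&1_k\\-1_k&\end{pmatrix},$$
where $a\in\mathrm{GL}_k$, $a^*=J\,{}^ta^{-1}J$, and $bJ$ is symmetric.

Let $G=\mathrm{Sp}_{2r}$, with upper triangular Borel subgroup $B=AU$ and Siegel parabolic subgroup $P$. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<r$, and $\alpha_r=2\varepsilon_r$. Write $x_\alpha(y)$ for the usual root elements. Let $Z_k\subset \mathrm{GL}_k$ be the upper unitriangular group. Put
$$\psi(u)=\psi\Big(\sum_{i\le r}u_{i,i+1}\Big)\quad(u\in U),\qquad \psi(z)=\psi\Big(\sum_{i<k}z_{i,i+1}\Big)\quad(z\in Z_k).$$

A *Whittaker function* on $G$ is a function $D$ that satisfies $D(ug)=\psi(u)D(g)$ for $u\in U$ and is right invariant under an open subgroup. Write $\mathcal W(\pi)$ for the $\psi$-Whittaker model of $\pi$.

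For $g\in G$, let $\operatorname{rk}g$ be the rank of its lower left $r\times r$ block. It is constant on $PgP$, and the sets $\{\operatorname{rk}\le n\}$ are closed.

For $1\le n\le r$, let $H=\mathrm{Sp}_{2n}$. Let $Q$ be its Siegel parabolic subgroup, with unipotent radical $N=\{\mathbf n(b)\}$. Embed $H$ in $G$ by
$$\iota\begin{pmatrix}h_1&h_2\\h_3&h_4\end{pmatrix}=\begin{pmatrix}h_1&&h_2\\&1_{2r-2n}&\\h_3&&h_4\end{pmatrix}.$$
For $a\in \mathrm{GL}_n$ and $X\in\mathrm{Mat}_{(r-n)\times n}(F)$, put
$$\rho(a,X)=\mathbf m\begin{pmatrix}a&0\\X&1_{r-n}\end{pmatrix}\in P,\qquad x(a,X)=\text{the last row of }\begin{pmatrix}a\\X\end{pmatrix}\in F^n.$$
When $n=r$, the variable $X$ and all integrals over it are omitted.

### The gamma factor

Let $\widetilde H$ be the metaplectic double cover of $H$, and $\widetilde Q$ the preimage of $Q$. We identify $N$ with its canonical lift, and apply $\iota$ to $\widetilde H$ through the projection. Fix a lift $\tilde w$ of $w_n$.

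The Weil representation $\omega=\omega_{\psi^{-1}}$ of $\widetilde H$ on $C_c^\infty(F^n)$ satisfies
$$\omega(\tilde m)\phi(x)=\chi(\tilde m)\,|\det a|^{1/2}\phi(xa)\qquad(\tilde m\text{ above }\mathbf m(a)),\tag{1}$$
$$\omega(\tilde w\,\mathbf n(b))\phi(x)=\beta\int_{F^n}\phi(y)\,\psi^{-1}\big(y\,bJ\,{}^ty+2yJ\,{}^tx\big)\,dy.\tag{2}$$
Here $\beta\neq0$, and $\chi$ is a genuine character of $\widetilde Q$, trivial on $N$, given by a Weil factor. Their values play no role.

For an irreducible generic representation $\tau$ of $\mathrm{GL}_n$, let $\mathcal W(\tau)$ be its $\psi^{-1}$-Whittaker model. For $p\in\widetilde Q$ above $\mathbf m(a)\mathbf n(b)$, put
$$\sigma_s(p)=\chi(p)^{-1}|\det a|^{s+n/2}\,\tau(a).$$
Let $I(s,\tau)$ be the space of smooth functions $f:\widetilde H\to\mathcal W(\tau)$ with $f(ph)=\sigma_s(p)f(h)$. A family $f_s\in I(s,\tau)$ is a *standard section* if its restriction to the preimage of $\mathrm{Sp}_{2n}(\mathfrak o)$ is independent of $s$.

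Put $\tau^*(a)=\tau(a^*)$ and $v^*(a)=v(d_na^*)$, where $d_n=\operatorname{diag}(-1,1,\dots,(-1)^n)$. Then $v\mapsto v^*$ is a bijection from $\mathcal W(\tau)$ to $\mathcal W(\tau^*)$. The intertwining operator $M_s:I(s,\tau)\to I(1-s,\tau^*)$ is the meromorphic continuation of
$$M_sf(h)=\int_N f(\tilde w^{-1}uh)^*\,du.$$

For a Whittaker function $W$ on $G$ and $\phi\in C_c^\infty(F^n)$, define
$$\Phi_{W,\phi}(h)=\int W\big(\rho(1,X)\iota(h)\big)\,\omega(h)\phi\big(x(1,X)\big)\,dX,$$
$$\Psi(W,\phi,f)=\int_{\mathbf m(Z_n)N\backslash H}\Phi_{W,\phi}(h)\,f(h)(1)\,dh.$$
The first integrand has compact support by Lemma 1 below. These are the integrals of [Z, §3.4], with the conjugation by $w_{r-n,n}$ there carried out.

**Input A: the definition of $\gamma$** ([GRS], [K, §§3–4]; see also [AK, §2.1]). *Let $W\in\mathcal W(\pi)$ and let $f_s$ be a standard section. Then $\Psi(W,\phi,f_s)$ converges absolutely for $\operatorname{Re}s\gg0$, and $\Psi(W,\phi,M_sf_s)$ converges absolutely for $\operatorname{Re}s\ll0$. Both continue meromorphically, and*
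$$\Psi(W,\phi,M_sf_s)=\gamma(s,\pi\times\tau,\psi)\,\Psi(W,\phi,f_s).\tag{3}$$

This is the normalization of [Z]. Shahidi's factor differs from it by a nonzero factor that depends on $\pi$ only through its central character [K, AK]. So the theorem is the same in either normalization.

**Input B: completeness** ([JPSS, Lemme 3.5]; see also [JS, Lemma 3.2]). *Let $E$ be a locally constant function on $\mathrm{GL}_n$, compactly supported modulo $Z_n$, with $E(za)=\psi(z)E(a)$ for $z\in Z_n$. Suppose that*
$$\int_{Z_n\backslash \mathrm{GL}_n}E(a)v(a)\,da=0$$
*for all irreducible generic $\tau$ and all $v\in\mathcal W(\tau)$. Then $E=0$.*

From now on $\pi,\pi'$ satisfy the hypotheses of the theorem, and
$$\Sigma=\mathcal W(\pi)+\mathcal W(\pi').$$
This space is stable under right translation. By the hypotheses, all its elements have the same central character, and all satisfy (3) with the same factor $\gamma$.

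## 3. What the functional equation gives

**Lemma 1.** *Let $D$ be a Whittaker function on $G$, let $\mathcal C\subset G$ be compact, and let $j\in\mathbb Z$. Consider the pairs $(a,X)$ such that $|\det a|=q^j$ and $D(\rho(a,X)g)\ne0$ for some $g\in\mathcal C$. For these pairs, $X$ lies in a fixed compact set, and $a$ lies in a fixed compact set modulo $Z_n$.*

*Proof.* Write $\left(\begin{smallmatrix}a&0\\X&1\end{smallmatrix}\right)=z^{-1}tk$ with $z\in Z_r$, $t=\operatorname{diag}(t_1,\dots,t_r)$ and $k\in \mathrm{GL}_r(\mathfrak o)$. Then $D'(\mathbf m(t))\neq0$ for one of the finitely many right translates $D'$ of $D$ by elements of $\mathbf m(\mathrm{GL}_r(\mathfrak o))\,\mathcal C$. For a simple root $\alpha$ and all $y$ in a fixed neighbourhood of $0$,
$$D'(\mathbf m(t))=D'(\mathbf m(t)x_\alpha(y))=\psi\big(\alpha(\mathbf m(t))y\big)\,D'(\mathbf m(t)).$$
So the $|t_i/t_{i+1}|$ and $|t_r|^2$ are bounded above, and hence so are all the $|t_i|$. Their product is $q^j$, so $t$ lies in a fixed compact set.

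Writing $z=\left(\begin{smallmatrix}z_1&z_2\\0&z_3\end{smallmatrix}\right)$, we find that
$$tk=\begin{pmatrix}z_1a+z_2X&z_2\\z_3X&z_3\end{pmatrix}$$
is bounded. Since $z_3$ is unipotent, $z_3^{-1}$ is bounded. Hence $X$ is bounded, and then so is $z_1a$. As $|\det z_1a|=q^j$, the matrix $z_1a$ lies in a fixed compact subset of $\mathrm{GL}_n$. ∎

**Lemma 2.** *Let $N_0\subset N$ be a compact open subgroup, and let $v\in\mathcal W(\tau)$. There are a standard section $f_s$ and a constant $c>0$ such that $f_s$ vanishes on $\widetilde Q\tilde wN_0$ and*
$$M_sf_s(\tilde wu)=c\,v^*\qquad(u\in N_0).$$

*Proof.* Put $\bar N=\tilde w^{-1}N\tilde w$. Multiplication $\widetilde Q\times\bar N\to\widetilde H$ is an open embedding. Choose compact open subgroups $Q_0\subset\widetilde Q$ and $\bar N_0\subset\bar N$ such that $\sigma_s(Q_0)$ fixes $v$. This condition does not depend on $s$.

Choose a compact open subgroup $K\subset\widetilde H$ that lies in $Q_0\bar N_0$, projects into $\mathrm{Sp}_{2n}(\mathfrak o)$, and misses the closed set $\widetilde Q\tilde wN_0$. Replacing $K$ by the intersection of its finitely many $N_0$-conjugates, we may assume that *$N_0$ normalizes $K$*. Define
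$$f_s(pk)=\sigma_s(p)v\quad(p\in\widetilde Q,\ k\in K),\qquad f_s=0\ \text{ outside }\widetilde QK.$$
This is well defined because $\widetilde Q\cap K\subset Q_0$. It is a standard section, and it vanishes on $\widetilde Q\tilde wN_0$.

For $u\in N_0$ we have $pku=(pu)(u^{-1}ku)$ and $\sigma_s(u)=1$. So $f_s$ is right $N_0$-invariant, and therefore so is $M_sf_s$. It remains to compute
$$M_sf_s(\tilde w)=\int_{\bar N}f_s(\bar u)^*\,d\bar u.$$
If $\bar u=pk\in\bar N$, then $k=p^{-1}\bar u\in Q_0\bar N_0$. Hence $p\in Q_0$, $\bar u\in\bar N_0$ and $f_s(\bar u)=v$. The integral is therefore $cv^*$, where $c=\operatorname{vol}(\bar N\cap\widetilde QK)$ is finite and positive. ∎

Let $V_n\subset U$ be the product of the root groups of the roots $\varepsilon_i+\varepsilon_j$ with $i\le n$ and $i\le j\le r$. It is an abelian group.

**Proposition 3.** *Let $1\le n\le r$, and let $D\in\Sigma$ vanish on $\{\operatorname{rk}<n\}$. Then for every $a\in \mathrm{GL}_n$,*
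$$\int_{V_n}D\big(\iota(\mathbf m(a)w_n)\,u\big)\,\psi^{-1}(u)\,du=0,$$
*and the integrand has compact support.*

*Proof.* **Step 1: support.** The set
$$S=\{h\in H: D(p\,\iota(h))\ne0\text{ for some }p\in P\}$$
is left $Q$-invariant. It is right invariant under an open subgroup, hence closed. So $Q\backslash S$ is compact.

By hypothesis, the lower left block of every $h\in S$ is invertible. This means that $S\subset Qw_nN$. Since $Q\backslash Qw_nN\cong N$, we get $S\subset Qw_nN_0$ for some compact open subgroup $N_0\subset N$. Thus $\Phi_{D,\phi}$ is supported in $\widetilde Q\tilde wN_0$ for every $\phi$.

**Step 2: the functional equation.** Fix $\phi$. Given $\tau$ and $v\in\mathcal W(\tau)$, take $f_s$ from Lemma 2. The functions $\Phi_{D,\phi}$ and $f_s$ have disjoint supports, so $\Psi(D,\phi,f_s)=0$. By (3),
$$\Psi(D,\phi,M_sf_s)=0.$$

We write this integral out for $\operatorname{Re}s\ll0$. On the open cell we use the coordinates $\mathbf m(a)w_nu$, in which the measure is $|\det a|^{-n-1}\,du\,da$. Only $u\in N_0$ contributes. Let $\tilde m$ lie above $\mathbf m(a)$. By Lemma 2,
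$$M_sf_s(\tilde m\tilde wu)(1)=c\,\chi(\tilde m)^{-1}|\det a|^{1-s+n/2}\,v^*(a)\qquad(u\in N_0).$$
We have $\rho(1,X)\iota(\mathbf m(a))=\rho(a,Xa)$ and $x(1,X)a=x(a,Xa)$. So (1) and the substitution $X\mapsto Xa^{-1}$ give
$$\Phi_{D,\phi}(\tilde mh)=\chi(\tilde m)|\det a|^{\frac12+n-r}\int D\big(\rho(a,X)\iota(h)\big)\,\omega(h)\phi\big(x(a,X)\big)\,dX.$$
Therefore
$$\int_{Z_n\backslash \mathrm{GL}_n}E_\phi(a)\,v^*(a)\,|\det a|^{\frac{n+1}2-r-s}\,da=0\qquad(\operatorname{Re}s\ll0),\tag{4}$$
where
$$E_\phi(a)=\int_{N_0}\int D\big(\rho(a,X)\iota(w_nu)\big)\,\omega(\tilde wu)\phi\big(x(a,X)\big)\,dX\,du.$$

**Step 3: varying $\tau$.** The function $E_\phi$ does not depend on $\tau$ or $v$, and $E_\phi(za)=\psi(z)E_\phi(a)$ for $z\in Z_n$. By Lemma 1, its restriction to each set $\{|\det a|=q^j\}$ is locally constant and compactly supported modulo $Z_n$.

The left side of (4) is an absolutely convergent Laurent series in $q^{-s}$, so each of its coefficients vanishes. Thus each of these restrictions of $E_\phi$ integrates to zero against $v^*$. As $\tau$ and $v$ vary, $v^*$ runs over all the $\psi^{-1}$-Whittaker functions of all irreducible generic representations. Input B gives $E_\phi=0$.

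**Step 4: varying $\phi$.** Fix $a$. By (2), we have $E_\phi(a)=\beta\int\phi(y)T(y)\,dy$, where
$$T(y)=\iint D\big(\rho(a,X)\iota(w_n\mathbf n(b))\big)\,\psi^{-1}\big(y\,bJ\,{}^ty+2yJ\,{}^tx(a,X)\big)\,dX\,db.$$
By Step 1 and Lemma 1, the first factor has compact support in $(X,b)$. So $T$ is locally constant. Since $\phi$ is arbitrary, $T=0$.

Now $\rho(a,X)\iota(w_n\mathbf n(b))=\iota(\mathbf m(a)w_n)\,u(X,b)$, where
$$u(X,b)=\iota(w_n)^{-1}\rho(1,X)\iota(w_n)\cdot\iota(\mathbf n(b)).$$
The elements $\rho(1,X)$ fill out the root groups of $\varepsilon_j-\varepsilon_i$ for $i\le n<j$. Their conjugates by $\iota(w_n)$ fill out those of $\varepsilon_j+\varepsilon_i$. The elements $\iota(\mathbf n(b))$ fill out those of $\varepsilon_i+\varepsilon_j$ for $i\le j\le n$. So $(X,b)\mapsto u(X,b)$ is a group isomorphism onto $V_n$.

If $n<r$, then $\psi$ is trivial on $V_n$, and the assertion is $T(0)=0$. If $n=r$, take $y=(0,\dots,0,1)$. Then $\psi(y\,bJ\,{}^ty)=\psi(\mathbf n(b))$, and the term $2yJ\,{}^tx$ is constant because there is no $X$. So the assertion is $T(y)=0$. ∎

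## 4. Averaging away one cell

The Weyl group of $G$ acts on $\varepsilon_1,\dots,\varepsilon_r$ by signed permutations.

**Lemma 4.** *Suppose that a Weyl element $w$ sends no simple root to a positive nonsimple root. Then for some $0\le n\le r$, it maps $\{\varepsilon_1,\dots,\varepsilon_n\}$ onto $\{-\varepsilon_1,\dots,-\varepsilon_n\}$ and fixes $\varepsilon_{n+1},\dots,\varepsilon_r$.*

*Proof.* It suffices to show that if $w\varepsilon_i=+\varepsilon_j$ for some $j$, then $w$ fixes $\varepsilon_i,\dots,\varepsilon_r$. We use descending induction on $i$.

If $i=r$, then $w\alpha_r=2\varepsilon_j$ is positive, hence simple, so $j=r$.

If $i<r$, then $w\alpha_i=\varepsilon_j-w\varepsilon_{i+1}$ cannot have the form $\varepsilon_j+\varepsilon_k$ with $k\neq j$. So $w\varepsilon_{i+1}$ also has sign $+$, and by induction $w$ fixes $\varepsilon_{i+1},\dots,\varepsilon_r$. This forces $j\le i$. Then $w\alpha_i=\varepsilon_j-\varepsilon_{i+1}$ is positive, hence simple, so $j=i$. ∎

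Order the Bruhat cells $BwB$ by increasing $\operatorname{rk}$, and for equal $\operatorname{rk}$ by increasing dimension, breaking ties arbitrarily. The boundary of a cell consists of cells of smaller dimension and no larger $\operatorname{rk}$. So it consists of earlier cells.

Fix $t_0\in A$ with $|\alpha(t_0)|>1$ for all positive roots $\alpha$. The compact open subgroups $U_k=t_0^k\,U(\mathfrak o)\,t_0^{-k}$ increase and exhaust $U$. For a Whittaker function $D$, put
$$e_kD(g)=\frac1{\operatorname{vol}(U_k)}\int_{U_k}D(gu)\,\psi^{-1}(u)\,du.$$
This is a finite linear combination of right translates of $D$ by elements of $U$. So $e_k$ preserves $\mathcal W(\pi)$ and $\mathcal W(\pi')$, and it preserves vanishing on any given Bruhat cell. Also $e_kD(1)=D(1)$.

**Proposition 5.** *Let $C$ be a Bruhat cell. Suppose that $D\in\Sigma$ vanishes at $1$ and on all cells earlier than $C$. Then $e_kD$ vanishes on $C$ for all large $k$.*

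*Proof.* Write $C=BwB$, with $w$ in the normalizer of $A$. Let $U^+$ and $U^-$ be the products of the root groups of those $\alpha>0$ with $w\alpha>0$ and $w\alpha<0$ respectively. Then $C=BwU^-$ and $B\backslash C\cong U^-$. Since $U(\mathfrak o)$ is the product of its root subgroups in any order,
$$U_k=(U_k\cap U^+)(U_k\cap U^-).$$

The set $B\cdot\operatorname{supp}D$ is right invariant under an open subgroup, hence closed, and it misses the boundary of $C$. Since $B\backslash\overline C$ is compact, there is a compact set $\Omega\subset U^-$ such that
$$D(bwu)=0\qquad(b\in B,\ u\in U^-\smallsetminus\Omega).\tag{5}$$

Take $k$ so large that $\Omega\subset U_k$. Then $e_kD$ vanishes on $C\smallsetminus BwU_k$. It transforms by $\psi$ under $U$ on the left and under $U_k$ on the right. So it suffices to show that, for large $k$, we have $e_kD(tw)=0$ for all $t\in A$.

Up to a positive constant, $e_kD(tw)$ is the product
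$$\int_{U_k\cap U^+}\theta_t(u)\,du\ \cdot\ \int_{U^-}D(twu)\,\psi^{-1}(u)\,du,\tag{6}$$
where $\theta_t(u)=\psi(twuw^{-1}t^{-1})\,\psi^{-1}(u)$ is a character of $U^+$. The first factor is zero unless $\theta_t$ is trivial on $U_k\cap U^+$.

**Case 1: $w\alpha$ is positive and nonsimple for some simple root $\alpha$.** Then $\theta_t(x_\alpha(y))=\psi^{-1}(y)$, independently of $t$. So for large $k$, the first factor in (6) vanishes for all $t$.

**Case 2: there is no such $\alpha$.** Let $n$ be as in Lemma 4. We may choose the representative $w=\iota(\mathbf m(a_0)w_n)$, with $a_0\in\mathrm{GL}_n$ a permutation matrix. When $n=0$, every expression $\iota(\cdot)$ is to be read as $1$.

For $i>n$, the element $w$ commutes with $x_{\alpha_i}(y)$, so
$$\theta_t(x_{\alpha_i}(y))=\psi\big((\alpha_i(t)-1)y\big).$$
Suppose that the first factor in (6) is nonzero, and write $t=\mathbf m(\operatorname{diag}(t_1,\dots,t_r))$. Then $|\alpha_i(t)-1|\le\delta_k$ for all $i>n$, where $\delta_k\to0$ is independent of $t$. These roots are $t_i/t_{i+1}$ for $n<i<r$, and $t_r^2$. So $t_{n+1},\dots,t_r$ are all close to one sign $\zeta=\pm1$. (If $n=r$, take $\zeta=1$.) Hence
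$$t=\zeta\,\iota(\mathbf m(a))\,t',\qquad t'=\mathbf m\big(\operatorname{diag}(1_n,\zeta t_{n+1},\dots,\zeta t_r)\big),$$
where $a\in\mathrm{GL}_n$ is diagonal and $t'\to1$ uniformly as $k\to\infty$.

Since $\Omega$ is compact, once $k$ is large, $D$ is right invariant under $u^{-1}t'u$ for all $u\in\Omega$ and all such $t'$. Also $t'$ commutes with $w$. Let $\eta$ be the common central character. Using (5) for $u\notin\Omega$, we get
$$D(twu)=\eta(\zeta)\,D\big(\iota(\mathbf m(aa_0)w_n)\,u\big)\qquad(u\in U^-).$$

If $n=0$, then $U^-$ is trivial, and the second factor in (6) is $\eta(\zeta)D(1)=0$.

If $n\ge1$, then $V_n\subset U^-$ by the description of $w$ in Lemma 4. So the second factor in (6) equals
$$\eta(\zeta)\int_{V_n\backslash U^-}\left(\int_{V_n}D\big(\iota(\mathbf m(aa_0)w_n)\,u'u\big)\,\psi^{-1}(u')\,du'\right)\psi^{-1}(u)\,du.$$
We have $\operatorname{rk}w=n$, so $D$ vanishes on $\{\operatorname{rk}<n\}$ by our ordering of the cells. The same holds for its right translate by $u$, which also lies in $\Sigma$. By Proposition 3, the inner integral is zero. ∎

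**Proof of the theorem.** Choose $W\in\mathcal W(\pi)$ and $W'\in\mathcal W(\pi')$ with $W(1)=W'(1)=1$. Go through the Bruhat cells in order. At each cell, apply Proposition 5 to $D=W-W'$ and replace $(W,W')$ by $(e_kW,e_kW')$ with $k$ large. The new functions lie in the same Whittaker models, take the value $1$ at the identity, and agree on this cell and all earlier ones.

After the last cell, $W=W'\neq0$. So the irreducible representations $\mathcal W(\pi)$ and $\mathcal W(\pi')$ have a nonzero vector in common. They therefore coincide, and $\pi\cong\pi'$. ∎

## Appendix: a proof of Input B

Input B is classical. For convenience we derive it by the Gelfand–Raikov argument.

Let $\mathcal V=\operatorname{ind}_{Z_n}^{\mathrm{GL}_n}\psi$ be the compactly induced representation, and let $0\ne E\in\mathcal V$. The space $\mathcal V$ has a countable basis $E_1,E_2,\dots$ and the invariant $L^2$ inner product $b_0$. For an invariant positive semidefinite Hermitian form $b$ on $\mathcal V$, put
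$$\ell(b)=\sum_{i\ge1}2^{-i}\,\frac{b(E_i,E_i)}{b_0(E_i,E_i)}.$$
The forms with $\ell(b)\le1$ make up a convex set that contains $b_0$ and is compact for pointwise convergence. By the Krein–Milman theorem, it has an extreme point $b$ with $b(E,E)>0$. Necessarily $\ell(b)=1$.

The Hilbert completion of $\mathcal V/\operatorname{rad}b$ is irreducible. Otherwise, orthogonal projection would give $b=b_1+b_2$ with $b_1,b_2$ invariant, positive semidefinite and not proportional. Then $b=\sum_i\ell(b_i)\cdot b_i/\ell(b_i)$ would not be extreme.

An irreducible unitary representation of $\mathrm{GL}_n$ is admissible [Be], so its smooth vectors form an irreducible admissible representation. Hence $\mathcal V/\operatorname{rad}b$ is irreducible and admissible. Its contragredient $\tau$ embeds in the smooth dual of $\mathcal V$, which is $\operatorname{Ind}_{Z_n}^{\mathrm{GL}_n}\psi^{-1}$ under the integration pairing. So $\tau$ is generic, and the functional $b(\cdot,E)$ is integration against some $v\in\mathcal W(\tau)$. For this $v$, we have $\int Ev=b(E,E)\ne0$. ∎
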